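\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\lamo}{\lambda_{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\Jp}{\bar J^{2,+}}
\newcommand{\osc}{\operatorname{osc}}

\title[On the first eigenfunction]{On the existence and non-existence of a first eigenfunction for some degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalue problem for the monotone, homogeneous and coercive operators $H(Du,D^2u)$ introduced by Bhattacharya and Marazzi. A positive first eigenfunction is shown to exist on all bounded Lipschitz domains in the plane. It exists in every dimension under a mild non-degeneracy condition, which all convex and all concave operators in the class satisfy. We also show that some extra condition is needed: in every dimension $n\ge4$ there are an operator in the class and a smooth bounded domain with no positive eigenfunction.

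\smallskip
\noindent AMS classification: 35J60, 35J70, 35P30, 35D40\\
Keywords: viscosity solutions, first eigenfunction, degenerate elliptic
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

This work is about the question of whether the first eigenvalue of a nonlinear degenerate elliptic operator has an eigenfunction. It continues the study begun by Bhattacharya and Marazzi in \cite{BM}.

Let $\Om\subset\IR^n$, $n\ge2$, be a bounded domain and $S^n$ the set of symmetric $n\times n$ matrices. The letter $e$ always denotes a unit vector. For $H\in C(\IR^n\times S^n)$ we write $H[u]=H(Du,D^2u)$. All equations are meant in the viscosity sense. The following conditions are those of \cite{BM}.

{\bf Condition A (Monotonicity):} $H(p,O)=0$, and $H(p,X)\le H(p,Y)$ if $X\le Y$.

{\bf Condition B (Homogeneity):} For some $k_1\ge0$ and some odd integer $k_2>0$,
$$H(\theta p,X)=|\theta|^{k_1}H(p,X)\quad(\theta\in\IR),\qquad H(p,\theta X)=\theta^{k_2}H(p,X)\quad(\theta>0).$$
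We set $k=k_1+k_2$ and $\g=k_1+2k_2$.

{\bf Condition C (Coercivity):} There is an $s_0>1$ such that, for every $e$,
\begin{equation}\label{C}
H(e,-I)<0<H(e,I),\qquad H(e,I-s_0e\otimes e)<0<H(e,s_0e\otimes e-I).
\end{equation}
Given A and B, this is equivalent to the condition stated in \cite{BM}.

{\bf Condition D (Symmetry):} $H(Qp,QXQ^T)=H(p,X)$ for every orthogonal $Q$.

Throughout, $a\in C(\Om)$ and $0<\inf a\le\sup a<\infty$. The eigenvalue problem is
\begin{equation}\label{EP}
H[u]+\lam a|u|^{k-1}u=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\p\Om,\qquad u\in C(\overline\Om).
\end{equation}
As in \cite{BM}, we let $\lamo$ be the supremum of those $\lam>0$ for which
\begin{equation}\label{DP}
H[u]+\lam au^k=0\ \text{ in }\Om,\qquad u=1\ \text{ on }\p\Om,
\end{equation}
has a positive solution $u\in C(\overline\Om)$. A positive solution of \eqref{EP} with $\lam=\lamo$ is called a \emph{positive first eigenfunction}.

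We now discuss earlier work. Theorem 1.7 in \cite{BM} gives a positive first eigenfunction on any $\Om$ if \eqref{C} holds with some $s_0<2$, as it does for the infinity-Laplacian (see also \cite{J}). For the remaining operators it requires Condition D and that $\Om$ be a ball. General domains are left open there. Birindelli and Demengel \cite{BD} treat general smooth domains, but for operators that are uniformly elliptic up to a power of $|p|$; see also \cite{BNV,QS}. Berestycki, Capuzzo Dolcetta, Porretta and Rossi \cite{BCPR} allow any degeneracy and construct an upper semi-continuous sub-solution at the first eigenvalue. They note that an eigenfunction may fail to exist, as for $x^2u'$ on $(-1,1)$. Such examples lie far outside the present class, whose members are translation invariant, have boundary barriers and obey the strong maximum principle. For truncated Laplacians, which also violate Condition C, see \cite{BGI}.

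Let $d(x)=\operatorname{dist}(x,\p\Om)$. We assume that there is an $N\ge1$ such that
\begin{equation}\label{dom}
\text{for each $x\in\Om$ there is a ball $B_\rho(z)\subset\IR^n\setminus\Om$ with $\rho\le d(x)$ and $|x-z|\le N\rho$.}
\end{equation}
This holds for Lipschitz domains, and under the uniform outer ball condition used in \cite{BM}. We introduce two further conditions on $H$.

{\bf Condition E:} There are $c,m>0$ such that
$$H(e,X-te\otimes e)\le-ct^m\quad\text{whenever } H(e,X)<0,\ |X|\le1,\ 0<t\le1.$$

{\bf Condition F:} There is an $m\in[0,\g/2)$ such that, for each $R>0$ and some $c=c(R)>0$,
$$H(e,X-e\otimes e-tI)\le-ct^m\quad\text{whenever } H(e,X)<0,\ |X|\le R,\ 0<t\le1.$$

\begin{thm}\label{T1}
Let $H$ satisfy A, B and C, and let $\Om$ satisfy \eqref{dom}. Then $0<\lamo<\infty$. A positive first eigenfunction exists in each of the following cases:

(a) $n=2$;

(b) $k_1=0$;

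(c) $H$ satisfies E, as it does whenever it is convex in $X$ or concave in $X$;

(d) $H$ satisfies D and F.
\end{thm}

Part (c) contains every quasilinear operator in the class. An example is $\Delta_\infty u+2|Du|^2D_{11}u$, which is neither symmetric nor uniformly elliptic and needs $s_0>3$. Condition F holds with $m=0$, by compactness, if $H(e,X+se\otimes e)$ is strictly increasing in $s$. It holds with $m=k_2$ if $k_1>0$ and $H(e,X-I)\le-c<0$ whenever $H(e,X)<0$.

It is natural to expect that A, B and C alone suffice. Our main result is that they do not.

\begin{thm}\label{T2}
Let $n\ge4$, let $k_1>0$, and let $k_2>0$ be an odd integer. There is an operator $H$, odd in $X$ and satisfying A, B and C with these exponents, and there are

(i) a bounded $C^\infty$ domain $\Om$, taken with the weight $a\equiv1$, and

(ii) a bounded convex $C^\infty$ domain $\Om$, taken with a positive weight $a\in C^\infty(\overline\Om)$,

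\noindent such that the following holds in both cases. Problem \eqref{EP} has only the zero solution if $\lam\le\lamo$, and it has no non-zero solution of one sign for any $\lam\in\IR$.
\end{thm}

\begin{cor}
Let $n\ne3$ and fix $k_1,k_2$. Conditions A, B and C guarantee a positive first eigenfunction on all smooth bounded domains in $\IR^n$ if and only if $n=2$ or $k_1=0$.
\end{cor}

Two questions remain unsettled. We do not know whether A, B and C suffice when $n=3$ and $k_1>0$, or whether F can be dropped from Theorem \ref{T1}(d).

Section 2 collects preliminary results. Part I consists of Sections 3 and 4 and proves Theorem \ref{T1}. Part II proves Theorem \ref{T2}. In Section 5 we construct a sub-solution that is carried by a very thin set. Section 6 defines the operator and the domains, and Section 7 completes the proof.

\section{Additional notations and preliminary results}

In Sections 2--4, $H$ satisfies A, B and C and $\Om$ satisfies \eqref{dom}. The letters $c,C$ denote positive constants that may change from line to line, and $\bar J^{2,\pm}$ are the closed semi-jets of \cite{CIL}.

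Fix $\beta>0$ with $\beta+2\ge s_0$. If $r=|x-z|$ and $e=(x-z)/r$, then $D^2r^{-\beta}=\beta r^{-\beta-2}((\beta+2)e\otimes e-I)$. Hence
\begin{equation}\label{rad}
H[r^{-\beta}]\ge cr^{-k\beta-\g},\qquad H[-r^{-\beta}]\le-cr^{-k\beta-\g}.
\end{equation}
Suppose that $u\ge0$ is continuous, $H[u]\le0$ in $B_R(z)$, and $u\ge m>0$ on $\overline B_\rho(z)$. By \eqref{rad},
\begin{equation}\label{ball}
u(x)\ge m\rho^\beta\left(|x-z|^{-\beta}-R^{-\beta}\right),\qquad\rho\le|x-z|<R.
\end{equation}
In particular, a continuous $u\ge0$ with $H[u]\le0$ in $\Om$ is either positive or identically zero.

We recall \cite[Theorem 3.2]{CIL}. Let $u$ and $-v$ be upper semi-continuous, and let $u(x)-v(y)-\Phi(x,y)$ have an interior local maximum at $(x,y)$, with $\Phi$ of class $C^2$ nearby. Set $A=D^2\Phi(x,y)$. For each $\kappa>0$ there are $(D_x\Phi,X)\in\Jp u(x)$ and $(-D_y\Phi,Y)\in\bar J^{2,-}v(y)$ with
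\begin{equation}\label{sums}
-\left(\kappa^{-1}+|A|\right)I\le\begin{pmatrix}X&O\\O&-Y\end{pmatrix}\le A+\kappa A^2.
\end{equation}
Taking $\Phi=i|x-y|^2$, $i\to\infty$, and using \cite[Lemma 3.1]{CIL}, one obtains the following standard consequence.

\begin{lem}\label{Lsum}
Let $f,g$ be bounded and upper semi-continuous on a compact set, and suppose that all maximum points of $f+g$ are interior. Then there are a maximum point $y$, points $x_i,y_i\to y$ with $f(x_i)\to f(y)$ and $g(y_i)\to g(y)$, and pairs $(p_i,X_i)\in\Jp f(x_i)$ such that $(-p_i,-X_i)\in\Jp g(y_i)$.
\end{lem}

The next comparison principle is contained in \cite[Lemma 5.3]{BM}.

\begin{lem}\label{Lcp}
Let $U\subset\Om$ be open and $\lam>0$. Let $u\ge0$ and $v>0$ be bounded on $\overline U$, with $u$ and $-v$ upper semi-continuous. If $H[u]+\lam au^k\ge0\ge H[v]+\lam av^k$ in $U$, then $\max_{\overline U}u/v=\max_{\p U}u/v$.
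\end{lem}

\begin{proof}
For small $\vep>0$, $v_\vep=v-\vep$ is a super-solution for some $\lam'>\lam$. Suppose that $\tau=\max_{\overline U}u/v_\vep>\max_{\p U}u/v_\vep$. Lemma \ref{Lsum}, applied to $u$ and $-\tau v_\vep$, gives a point where $u=\tau v_\vep>0$ and $\lam'a(\tau v_\vep)^k\le\lam au^k$. This is impossible. Now let $\vep\to0$.
\end{proof}

A non-negative function satisfies the sub-solution inequality at its zeros automatically, by Condition A.

\begin{lem}\label{Lbar}
There are $\alpha\in(0,1)$ and $\omega\in C(\overline\Om)$ with $0\le\omega\le Cd^\alpha$ such that, at each point of $\Om$, $\omega$ is touched from above by a smooth function $\psi$ with $H[\psi]\le-2$. In particular, $H[\omega]\le-2$.
\end{lem}

\begin{proof}
Set $g(t)=2-t^{-\beta}$, and choose $\alpha\in(0,1)$ with $(2N)^{-\alpha}g(2N)>g(N)$. For $x\in\Om$ let
$$\omega(x)=\inf\left\{\rho^\alpha g(|x-z|/\rho):\ B_\rho(z)\cap\Om=\emptyset,\ |x-z|\le2N\rho\right\}.$$
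By \eqref{dom}, $\omega\le g(N)d^\alpha$. Every competing ball has $|x-z|\ge\rho\ge d(x)/2N$. By compactness, the infimum is attained, with $\rho\le C$, and $\omega$ is lower semi-continuous.

By the choice of $\alpha$, a minimizing ball has $|x-z|<2N\rho$. It therefore competes at all nearby points, and $\psi=\rho^\alpha g(|\cdot-z|/\rho)$ touches $\omega$ from above at $x$. Thus $\omega$ is continuous. By \eqref{rad}, $H[\psi]\le-c\rho^{k\alpha-\g}\le-c$. Finally, multiply $\omega$ by a large constant.
\end{proof}

\bigskip
\centerline{PART I}

\section{Bounds for $\lamo$ and a reduction to equicontinuity}

Let $\mathcal U$ be the set of all non-negative $u\in C(\overline\Om)$ that vanish on $\p\Om$ and solve $H[u]=-f$ for some $f\in C(\Om)$ with $0<f\le1$. For such $u$, Lemma \ref{Lbar} shows that $u-\omega$ has no interior maximum. Hence
\begin{equation}\label{bd}
0\le u\le Cd^\alpha,\qquad\forall u\in\mathcal U.
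\end{equation}
The following argument uses the scheme of \cite{BM}.

\begin{lem}\label{Lred}
We have $0<\lamo<\infty$. If $\mathcal U$ is equicontinuous on compact subsets of $\Om$, then there is a positive first eigenfunction.
\end{lem}

\begin{proof}
The constant $1$ is a sub-solution of \eqref{DP}, so positive solutions are at least $1$, by Lemma \ref{Lcp}. By the same lemma and Perron's method \cite[Section 4]{CIL}, \eqref{DP} has a positive solution whenever it has a super-solution $v\in C(\overline\Om)$ with $v\ge1$ and $v=1$ on $\p\Om$. For small $\lam$ we may take $v=1+\omega$. Thus $\lamo>0$.

Let $\overline B_R(z)\subset\Om$, $r=|x-z|$ and $\phi=((R^2-r^2)^+)^2$. For $0<r<R$,
$$D^2\phi=4(R^2-r^2)(se\otimes e-I),\qquad s=2r^2/(R^2-r^2).$$
Hence $H[\phi]\ge0$ for $r$ near $R$, and so $H[\phi]+\lam a\phi^k\ge0$ in $\Om$ for all large $\lam$. For these $\lam$, Lemma \ref{Lcp} excludes a positive solution of \eqref{DP}. Thus $\lamo<\infty$.

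Choose $\lam_j\to\lamo$ for which \eqref{DP} has a positive solution $u_j$, and set $m_j=\max u_j$. The function $2u_j-1$ is a super-solution of \eqref{DP} for $\lam=\lam_j(2m_j/(2m_j-1))^k$. This number is therefore at most $\lamo$, which forces $m_j\to\infty$.

A fixed multiple of $(u_j-1)/m_j$ lies in $\mathcal U$. By \eqref{bd} and the hypothesis, a subsequence of $u_j/m_j$ converges uniformly on $\overline\Om$. The limit is non-negative, has maximum $1$ and solves \eqref{EP} with $\lam=\lamo$. It is positive by \eqref{ball}.
\end{proof}

\section{Existence: Proof of Theorem \ref{T1}}

We verify the hypothesis of Lemma \ref{Lred} in each case.

\medskip
{\bf Case (a): $n=2$.} We adapt the idea of Serrin's proof of the planar Harnack inequality \cite{S}. We claim that there are $\vep,\theta\in(0,1/2)$ such that, for $u\in C(B_8)$,
\begin{equation}\label{osc}
0\le u\le1\ \text{ and }\ -\vep\le H[u]\le0\ \text{ in }B_8\quad\Longrightarrow\quad\osc_{B_1}u\le1-\theta.
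\end{equation}
We may assume that $u(x_1)\ge1/2$ for some $x_1\in B_1$. Set $w=-|x-y|^2/100$, where $|y-x_1|=2$. On $\overline B_1(x_1)$ we have $\osc w<1/8$, and $H[w]<-\vep$ if $\vep$ is small. So $u-w$ has no local maximum there. It follows that the component of $\{u-w>(u-w)(x_1)-1/8\}$ containing $x_1$ is not contained in $\overline B_1(x_1)$. This gives a path $\Gamma\subset\overline B_1(x_1)$, from $x_1$ to some $x_2\in\p B_1(x_1)$, on which $u\ge1/4$.

Let $x_0=(x_1+x_2)/2$. Let $z_\pm$ be the two points at distance $2$ from $x_0$ on the perpendicular bisector of $[x_1,x_2]$, and set $R=|z_\pm-x_1|=\sqrt{17}/2$. The lens $B_R(z_+)\cap B_R(z_-)$ lies in $B_1(x_1)$ and contains $\overline B_{1/20}(x_0)$. It is bounded by two arcs $\Gamma_\pm\subset\p B_R(z_\pm)$ from $x_1$ to $x_2$.

Take $x\in\overline B_{1/20}(x_0)\setminus\Gamma$. The winding numbers about $x$ of the closed curves $\Gamma-\Gamma_+$ and $\Gamma-\Gamma_-$ differ by one. So, for one choice of sign, $x$ lies in a bounded component $W\subset B_1(x_1)$ of the complement of $\Gamma\cup\Gamma_\pm$. The function $\psi=\frac14(|\cdot-z_\pm|^{-\beta}-R^{-\beta})$ vanishes on $\Gamma_\pm$, is at most $1/4$ on $\Gamma$, and has $H[\psi]>0$ in $W$. Hence $u(x)\ge\psi(x)\ge c$. Thus $u\ge c$ on $\overline B_{1/20}(x_0)$, and \eqref{ball} in $B_5(x_0)$ gives $u\ge\theta$ in $B_1$. This proves \eqref{osc}.

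By scaling, if $u\in\mathcal U$ and $B_{8r}(x)\subset\Om$, then
$$\osc_{B_r(x)}u\le(1-\theta)\osc_{B_{8r}(x)}u+Cr^{\g/k}.$$
Iterating this gives the required equicontinuity.

\medskip
{\bf Case (b): $k_1=0$.} Here $H=H(X)$. Let $\mu_1$ and $\mu_n$ be the least and the greatest eigenvalues of $X$. If $t=-\mu_1/s_0>\max(\mu_n,0)$, then $X\le t(I-s_0e\otimes e)$, with $e$ an eigenvector for $\mu_1$, and so $H(X)\le-ct^k$. This and the symmetric argument show that
$$H(X)\ge-1\ \Rightarrow\ -\mu_1\le s_0\max(\mu_n,0)+C,\qquad H(X)\le0\ \Rightarrow\ \mu_n\le s_0\max(-\mu_1,0).$$
Thus each $u\in\mathcal U$ satisfies $\mathcal M^+(D^2u)\ge-C$ and $\mathcal M^-(D^2u)\le0$, where $\mathcal M^\pm$ are the Pucci operators with constants $1$ and $ns_0$. By the Krylov--Safonov estimate \cite[Proposition 4.10]{CC}, uniformly bounded solutions of these inequalities obey a uniform interior H\"older bound.

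\medskip
In the two remaining cases we double the variables, as in \cite{IL}.

\medskip
{\bf Case (c): Condition E.} If $H$ is convex or concave in $X$, then $k_2=1$, since $H$ takes both signs. In the convex case $H$ is subadditive in $X$, and so
$$H(e,X-te\otimes e)\le H(e,X)+ts_0^{-1}H(e,I-s_0e\otimes e).$$
In the concave case, similarly, $H(e,X-te\otimes e)\le H(e,X)-ts_0^{-1}H(e,s_0e\otimes e-I)$. In both cases E holds with $m=1$.

Now assume E. We change the unknown, as in the weak Bernstein method \cite{B}. Let $g(t)=\int_0^t\exp(-s^2/2)\,ds$. For $u\in\mathcal U$ set $v=g^{-1}(c_0u)$, where $c_0>0$ is a constant so small that $0\le v\le1$. Then $v\le Cd^\alpha$ and
$$H(Dv,D^2v-vDv\otimes Dv)=-\tilde f,\qquad\tilde f\in C(\Om),\quad0<\tilde f\le C.$$
Let $\s=\min\{\alpha,\g/(k+2m)\}$ and $\Phi=L|x-y|^\s$, with $L\ge1$. Suppose that $v(x)-v(y)-\Phi$ has a positive maximum over $\overline\Om\times\overline\Om$, at $(x,y)$. For large $L$ both points lie in $\Om$. Also $\Phi<v(x)-v(y)\le1$, and $0<r:=|x-y|\le1$.

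Apply \eqref{sums} with $\kappa=r^2/\Phi$. Both jets have the gradient $p=\s\Phi e/r$, where $e=(x-y)/r$. Moreover $X\le Y$ and $|Y|\le C\Phi/r^2$. The matrix $Z=Y-v(y)p\otimes p$ satisfies $H(e,Z)<0$ and $|Z|\le\Lambda:=C_1\Phi/r^2$, for a constant $C_1\ge1$. Further,
$$X-v(x)p\otimes p\le Z-\Lambda t\,e\otimes e,\qquad t=\s^2\Phi^2/C_1\le1.$$
The sub-solution inequality and Condition E give
$$C\ge c|p|^{k_1}\Lambda^{k_2}t^m\ge c\,\Phi^{k+2m}r^{-\g}\ge cL^{k+2m}.$$
This fails for a large $L$ independent of $u$. Hence $\mathcal U$ is bounded in $C^\s(\overline\Om)$.

\medskip
{\bf Case (d): Conditions D and F.} We use a weighted form of coupling by reflection \cite{LR}. After translating and scaling, we may assume that $\Om\subset B_{1/2}$. Set
$$\s=\min\{\alpha,\ 1/8,\ (\g-2m)/k\},\qquad\vep=\s/10,\qquad\Phi(x,y)=Lr^\s\exp(-\vep|z|^2),$$
where $r=|x-y|$ and $z=(x+y)/2$. Let $u\in\mathcal U$, and suppose that $u(x)-u(y)-\Phi$ has a positive maximum at $(x,y)$. For large $L$, \eqref{bd} shows that $x,y\in\Om$. With $e=(x-y)/r$,
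$$p:=D_x\Phi=\Phi(\s e/r-\vep z),\qquad q:=-D_y\Phi=\Phi(\s e/r+\vep z).$$
The unit vectors $\hat p=p/|p|$ and $\hat q=q/|q|$ lie within $r/10$ of $e$. Let $\nu=(\hat p+\hat q)/|\hat p+\hat q|$ and $Q=I-2\nu\otimes\nu$. Then $Q\hat p=-\hat q$, $|\nu-\hat p|\le r/5$ and $(\nu\cdot e)^2\ge7/8$.

Write $\xi\in\IR^n$ as $\theta\nu+\tau$ with $\tau\perp\nu$, and set $\zeta=(\xi,Q\xi)$ and $A=D^2\Phi$. In the direction $\zeta$, the velocities of $x-y$ and $z$ are $2\theta\nu$ and $\tau$. Therefore
\begin{align*}
\frac{\langle A\zeta,\zeta\rangle}{\Phi}&=\frac{4\s\theta^2(1-2(\nu\cdot e)^2)}{r^2}-2\vep|\tau|^2+\Big(\frac{2\s\theta\,\nu\cdot e}{r}-2\vep z\cdot\tau\Big)^2\\
&\le-\frac{2\s\theta^2}{r^2}-\vep|\tau|^2\le-\frac{\s\theta^2}{r^2}-\vep|\xi|^2.
\end{align*}
Also $|A|\le C\Phi/r^2$ and $|A\zeta|\le C\Phi(|\theta|/r^2+|\xi|/r)$. Apply \eqref{sums} with $\kappa=\kappa_0r^2/\Phi$, where $\kappa_0$ is a constant so small that $\kappa|A\zeta|^2\le\frac12\Phi(\s\theta^2/r^2+\vep|\xi|^2)$. Since $\theta^2\ge\frac12(\hat p\cdot\xi)^2-r^2|\xi|^2/25$, we obtain
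$$X\le QYQ-\Lambda(\hat p\otimes\hat p+r^2I),\qquad|Y|\le C\Lambda,\qquad\text{where }\Lambda=c\Phi/r^2.$$
By B and D, $H(\hat p,QYQ)=H(\hat q,Y)<0$. Condition F, with $t=r^2$, now gives
$$1\ge-H(p,X)\ge c|p|^{k_1}\Lambda^{k_2}r^{2m}\ge c\,\Phi^kr^{2m-\g}\ge cL^k.$$
This fails for large $L$, so $\mathcal U$ is bounded in $C^\s(\overline\Om)$. Theorem \ref{T1} is proved. \qed

\bigskip
\centerline{PART II}
\medskip

The example is built as follows. The operator induces a one-dimensional eigenvalue problem on each vertical chord of $\Om$. Its eigenvalue takes its least value $\lam_*$ exactly on the chords above a compact set $\Sigma\subset\IR^{n-1}$. This set carries a discontinuous sub-solution, which rules out $\lam>\lam_*$. Outside a slab, however, $\Sigma$ is so thin that it is removable for continuous sub-solutions, and this rules out $\lam\le\lam_*$. A loosely analogous loss of the eigenfunction is known for nonlocal operators \cite{Co}.

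\section{A sub-solution carried by a thin set}

In this section the points of $\IR^3$ are written $(x_1,x_2,t)$.

\begin{lem}\label{Lchi}
There are an upper semi-continuous function $\chi:\IR^3\to[-\infty,0]$, a constant $C_0$, and a finite set $\Xi$ of vectors $(\tau_1,\tau_2,1)$ with $1/3<|\tau_i|<3$, such that the following hold.

(i) $\chi=0$ where $|t|\le1$, and every ball of radius $2$ contains a zero of $\chi$.

(ii) For each $L>0$, every bounded subset of $\{\chi\ge-L,\ |t|\ge3\}$ has upper box dimension at most $7/5$.

(iii) If $\chi(x)>-\infty$ and $(p,X)\in\Jp\chi(x)$, then there is a $\xi\in\Xi$ with
\begin{equation}\label{jet}
\langle X\xi,\xi\rangle\ge0,\qquad|p\cdot\xi|\notin(0,4),\qquad|p|\le C_0(1+|p\cdot\xi|).
\end{equation}
\end{lem}

\begin{proof}
Let $b$ be a large integer, to be fixed in Step 4, and set $K=(2b)^{10}$.

{\bf Step 1: A planar construction.} In the $(s,t)$-plane, call a direction \emph{admissible} if its angle with the $s$-axis lies in $\pi/8+(\pi/4)\mathbb Z$. These four directions are spanned by the vectors $(\tau,1)$ with $|\tau|=\sqrt2\pm1$. A \emph{cell} is a closed right isosceles triangle with admissible sides. Its \emph{size} is the length of a leg. Each cell will also carry an integer \emph{grade}.

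At stage $0$, tile the plane by unit squares with admissible sides, cut each square into two cells of grade $0$, and set $f_0=0$. The cells that meet $\{|t|\le1\}$ are never altered. To pass from stage $j$ to stage $j+1$, we subdivide every other cell $T$, of size $\ell$ and grade $g$, as follows.

Draw in $T$ the square grid of mesh $\ell/b$ that contains the legs. Call a closed grid square $Q$ \emph{inner} if it lies in the interior of $T$. On each inner square set
$$f_{j+1}=f_j-K^{g+1}\operatorname{dist}(\cdot,\p Q),$$
and cut $Q$ by its diagonals into four cells of grade $g+1$. On the rest of $T$ set $f_{j+1}=f_j$, and cut it along the grid into cells of size $\ell/b$ and grade $g$, with hypotenuses parallel to that of $T$. The new cells are the \emph{children} of $T$.

The $f_j$ are continuous and decrease with $j$. The cells created at stage $j$ have sizes between $(2b)^{-j}$ and $b^{-j}$. By induction, $f_j$ is affine on each cell of stage $j$. It vanishes there if the grade $g$ is $0$, and otherwise
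\begin{equation}\label{grad}
Df_j=\sum_{i=1}^gK^i\nu_i,\qquad|\nu_i|=1,\quad\nu_g\text{ normal to the hypotenuse.}
\end{equation}
Thus $|Df_j|\le2K^g$. The legs make the angle $\pi/4$ with $\nu_g$. So, if $(\tau,1)$ is parallel to a leg, the slope $S=Df_j\cdot(\tau,1)$ satisfies
\begin{equation}\label{slope}
S=0\ \text{ if }g=0,\qquad K^g/2\le|S|\le3K^g\ \text{ if }g\ge1.
\end{equation}

{\bf Step 2: Behavior along lines.} We claim that for each $j$ and each point $y$ there is an admissible $(\tau,1)$ such that the function $h\mapsto f_j(y+h(\tau,1))$ has one of the following properties.
\begin{itemize}
\item[(P1)] Its derivative has a positive jump at $h=0$.
\item[(P2)] It is affine near $h=0$ with slope $S$, and there is a $g\ge0$ such that \eqref{slope} holds and $f_j$ is $2K^{g+1}$-Lipschitz near $y$.
\end{itemize}
This is clear for $j=0$. Assume it for $j$. If $y$ is not interior to a cell that is being subdivided, then $f_{j+1}=f_j$ near $y$. So let $y$ be interior to such a cell $T$, of grade $g$.

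Suppose that $y$ is not interior to an inner square. Then $f_{j+1}=f_j$ near $y$ on some line through $y$ parallel to a leg of $T$; we take a grid line if $y$ lies on one. Since $f_{j+1}$ is $2K^{g+1}$-Lipschitz in $T$, (P2) holds. Suppose next that $y$ is interior to an inner square $Q$. If $y$ is on a diagonal, (P1) holds in the direction of a side of $Q$. If not, $y$ is interior to a child of $T$, and (P2) holds along a leg of that child. The claim follows.

{\bf Step 3: Definition of $\chi$, and proofs of (i) and (iii).} Set
$$\chi_j(x_1,x_2,t)=f_j(x_1,t)+\sqrt K\,f_j(x_2,t),\qquad\chi=\inf_j\chi_j,\qquad f=\inf_jf_j.$$
Let $\Xi$ consist of all $(\tau_1,\tau_2,1)$ with $(\tau_1,1)$ and $(\tau_2,1)$ admissible. The function $f$ vanishes on $\{|t|\le1\}$ and on the sides of the cells of stage $0$. These sides meet every horizontal line with gaps at most $\sqrt2$. This gives (i).

Let a $C^2$ function touch $\chi_j$ from above at $(x_1,x_2,t)$, with gradient $p$ and Hessian $X$. Step 2 at the points $(x_i,t)$ gives $\tau_1,\tau_2$. Set $\xi=(\tau_1,\tau_2,1)$. If (P1) held at either point, $\chi_j$ would have a convex corner along $\xi$ and could not be touched from above. So (P2) holds at both, say with $S_i$ and $g_i$. Hence $\langle X\xi,\xi\rangle\ge0$ and $p\cdot\xi=S_1+\sqrt KS_2$.

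By \eqref{slope} and $\sqrt K\ge12$, the larger of $|S_1|$ and $\sqrt K|S_2|$ is at least twice the smaller. Thus
$$|p\cdot\xi|\ge\tfrac12\max\left(|S_1|,\sqrt K|S_2|\right).$$
So $p\cdot\xi=0$ or $|p\cdot\xi|\ge K/4\ge4$, and also $K^{g_i}\le1+4|p\cdot\xi|$. The Lipschitz bounds in (P2) give $|p|\le16K^{3/2}(1+|p\cdot\xi|)$. This proves \eqref{jet} for $\chi_j$.

Since $\chi_j$ decreases to $\chi$, every element of $\Jp\chi(x)$ is a limit of super-jets of the $\chi_j$, see \cite[Proposition 4.3]{CIL}. The conditions \eqref{jet} are closed and $\Xi$ is finite, so (iii) follows.

{\bf Step 4: Proof of (ii).} In this step $C$ and $C_1$ are absolute constants, independent of $b$. Fix $j$, a horizontal strip $J$ of height $(2b)^{-j}$, and a cell of stage $0$ that gets subdivided. Call this cell, or one of its descendants, \emph{relevant} if it meets $J\cap\{f\ge-L\}$. The parent of a relevant cell is relevant. Let $g_*$ be the least positive integer with $K^{g_*}\ge L(2b)^j$.

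Let $T$ be a relevant cell of stage $i<j$, size $\ell$ and grade $g$. Its children have disjoint interiors and sizes comparable to $\ell/b$, and $\ell/b\ge(2b)^{-j}$. We make three observations.
\begin{itemize}
\item At most $Cb$ children meet $J$.
\item At most $C$ children of grade $g$ meet $J$. Indeed, they lie within $\sqrt2\,\ell/b$ of $\p T$, and each side of $T$ makes an angle at least $\pi/8$ with $J$.
\item If $g\ge g_*$, at most $C$ children are relevant. Indeed, $-L\le f_i\le0$ on $T\cap\{f\ge-L\}$. By \eqref{grad}, this set lies in a strip of width at most $2LK^{-g}\le2\ell/b$. The direction of this strip is within $\pi/16$ of the hypotenuse, so it meets $J$ in a set of diameter at most $C\ell/b$.
\end{itemize}
Give a cell of grade $g$ the weight $b^{-\min(g,g_*)}$. By these observations, the total weight of the relevant children of $T$ is at most $C_1$ times the weight of $T$. Hence there are at most $C_1^jb^{g_*}$ relevant cells of stage $j$. Also $g_*\le j/10+O(1)$ as $j\to\infty$.

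If $\chi(x_1,x_2,t)\ge-L$, then $f(x_i,t)\ge-L$ for $i=1,2$. A bounded range of $t$ is covered by $O((2b)^j)$ strips. Taking pairs of relevant cells in each strip, we cover any bounded subset of $\{\chi\ge-L,\ |t|\ge3\}$ by
$$O\left((2b)^jC_1^{2j}b^{j/5}\right)$$
sets of diameter at most $2b^{-j}$. Fix $b$ with $b^{1/5}\ge2C_1^2$. Then this number is $O(b^{7j/5})$, and (ii) follows.
\end{proof}

\section{The operator and the domains}

It is enough to prove Theorem \ref{T2} for $k_2=1$ and $k_1=q$, where $q>0$ is arbitrary. For the general case, take $q=k_1/k_2$ and raise $H$, $a$ and $\lam$ to the odd power $k_2$. Thus $k=q+1$ from now on.

We write the points of $\IR^n$ as $(x,z)$, with $z\in\IR$ and $x=(\bar x,t)\in\IR^{n-2}\times\IR$. We regard $\chi$ as a function on $\IR^{n-1}$ that depends only on $(x_1,x_2,t)$, and we extend the vectors in $\Xi$ by zeros. Parts (i) and (iii) of Lemma \ref{Lchi} remain true.

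Let $\mu^{1/(q+2)}=\int_0^1(1-s^{q+2})^{-1/(q+2)}ds$. Let $\varphi$ be the even function on $[-1,1]$ that decreases strictly from $\varphi(0)=1$ to $\varphi(1)=0$ and satisfies $|\varphi'|^{q+2}=\mu(1-\varphi^{q+2})$. It is $C^1$ and concave, so $\varphi(z)\ge1-|z|$. For $0<|z|<1$ it is $C^2$ and
\begin{equation}\label{ode}
|\varphi'|^q\varphi''=-\mu\varphi^k.
\end{equation}
We set $\varphi=0$ for $|z|>1$. Next, let $\Psi_0(t)=2+\arctan(t+6)$. Then $\Psi_0'>0$ on $\IR$ and $\Psi_0''<0$ on $[-5,5]$. Fix $\dl>0$ such that
\begin{equation}\label{delta}
(\Psi_0')^q\Psi_0''<-\dl\mu\Psi_0^k\ \text{ on }[-3,3],\qquad\text{and set}\quad\lam_*=(1+\dl)\mu.
\end{equation}

{\bf The operator.} Let $M\ge1$ be a large constant, to be fixed last. For $p\in\IR^{n-1}$ and $X\in S^{n-1}$, let $P^+(p,X)$ and $P^-(p,X)$ be the maximum and the minimum of
$$|p|^q\langle X\eta,\eta\rangle\quad\text{over}\quad\{\eta\in\IR^{n-1}:\ |\eta|\le M,\ \eta\cdot p\ge|p|\}.$$
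They are continuous: for $p\ne0$ the constraint set is a fixed compact set that rotates with $p/|p|$, and $q>0$. Taking $\eta=\pm M\xi/|\xi|$, we see that
\begin{equation}\label{cone}
P^-(p,X)\le M^2|p|^q\frac{\langle X\xi,\xi\rangle}{|\xi|^2}\le P^+(p,X)\qquad\text{if }\xi\ne0\text{ and }|p||\xi|\le M|p\cdot\xi|.
\end{equation}
For $p=(p',p_n)\in\IR^n$ and $X\in S^n$ with upper left block $X'\in S^{n-1}$, define
\begin{equation}\label{H}
H(p,X)=G+\max\{P^-,\min(\dl G,P^+)\},\qquad G=|p_n|^qX_{nn},\quad P^\pm=P^\pm(p',X').
\end{equation}
The second term is the median of $P^-$, $\dl G$ and $P^+$. Hence $H$ is odd in $X$, satisfies A and B, and obeys
\begin{equation}\label{Hb}
G+P^-\le H\le G+P^+,\qquad G+\min(\dl G,P^+)\le H\le G+\max(\dl G,P^-).
\end{equation}
For $e=(e',e_n)$ and $s\ge0$ we get $H(e,I)\ge|e_n|^q+|e'|^q>0$ and
$$H(e,I-se\otimes e)\le|e_n|^q(1-se_n^2)+|e'|^q(M^2-s|e'|^2)\le1+M^2-2^{-1-q/2}s.$$
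Since $H$ is odd in $X$, Condition C follows.

{\bf The set $\Sigma$.} Fix $\rho\in C^2(\IR)$ with $|\rho'|\le1$ and $\rho(t)=|t|$ for $|t|\ge1/2$. For large $L$ set $\vep=L^{-3}$ and
$$w(x)=L-\rho(t)-\vep|\bar x|^2+\chi(x),\qquad v=(w^+)^2,\qquad\Sigma=\{w\ge0\}.$$
Then $v$ is upper semi-continuous and $v\not\equiv0$. The set $\Sigma$ is compact. On $\Sigma$ we have $w\le L$, $|\bar x|\le L^2$, $|t|\le L$ and $\chi\ge-L$.

\begin{lem}\label{Lv}
If $L$ is large, then $P^+[v]\ge-\dl\mu v^k$ in $\IR^{n-1}$ for all sufficiently large $M$.
\end{lem}

\begin{proof}
We need only consider points where $w>0$. There a super-jet of $v$ has the form $(2wp,2Z)$, where $Z=wX+p\otimes p$ and $(p,X)$ is a super-jet of $w$. We must show that $2(2w)^qP^+(p,Z)\ge-\dl\mu w^{2k}$.

Let $|t|>1/2$. Then $p=p_0+p_1$, where $p_0=(-2\vep\bar x,\mp1)$ and $p_1$ comes from a super-jet of $\chi$. Take $\xi$ from Lemma \ref{Lchi}(iii). For large $L$ we have $|p_0|\le2$ and $1/2\le|p_0\cdot\xi|\le2$. By \eqref{jet}, $|p\cdot\xi|\ge\frac12\max(1,|p_1\cdot\xi|)$, and hence $|p|\le C|p\cdot\xi|$. Moreover, $\langle Z\xi,\xi\rangle\ge-2\vep L|\xi|^2+1/4\ge0$. By \eqref{cone}, $P^+(p,Z)\ge0$ for large $M$.

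Let $|t|\le1/2$. Then $w$ is $C^2$ near the point, $p=Dw$, $|p|\le2$ and $X\ge D^2w$. If $w\ge L/2$, the choice $\eta=p/|p|$ gives $P^+(p,Z)\ge-Cw$, and this bound is trivial if $p=0$. It suffices once $\dl\mu(L/2)^k\ge2^kC$.

If $w<L/2$, then $\vep|\bar x|^2\ge L/4$. For $\xi=(\bar x/|\bar x|,0)$ we get
$$(p\cdot\xi)^2=4\vep^2|\bar x|^2\ge\vep L=L^{-2},\qquad\langle Z\xi,\xi\rangle\ge-2\vep w+\vep L\ge0.$$
By \eqref{cone}, $P^+(p,Z)\ge0$ if $M\ge2L$.
\end{proof}

{\bf The domains.} Fix such an $L$, and set $R=3L^2$. We take
$$\Om=\{(x,z):\ z^2+h(x)<1\},$$
where $h\in C^\infty(\IR^{n-1})$, $h\ge0$, $\{h<1\}=B_R$ and $Dh\ne0$ on $\p B_R$. This is a bounded $C^\infty$ domain. Every closed set is the zero set of a non-negative $C^\infty$ function, so both of the following choices are possible.

(i) $h^{-1}(0)=\Sigma$ and $a\equiv1$.

(ii) $h$ is convex and vanishes on $B_{2L^2}$, while $a=a(x)$ is $C^\infty$, $1/2\le a\le1$ and $a^{-1}(1)=\Sigma$.

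\noindent In both cases $\Sigma\times(-1,1)\subset\Om\subset B_R\times(-1,1)$, $a\le1$, and $a=1$ above $\Sigma$. In case (ii), $\Om$ is convex.

\section{Non-existence: Proof of Theorem \ref{T2}}

{\bf Step 1: The range $\lam>\lam_*$.} Choose $\ell<1$ with $\lam_*\ell^{-q-2}\le\lam$, and set $\phi(x,z)=v(x)\varphi(z/\ell)$. This function has compact support in $\Om$. Let a test function touch $\phi$ from above at a point where $\phi>0$. Freezing $z$ and using Lemma \ref{Lv}, we get $P^+\ge-\dl\mu\phi^k$. Freezing $x$ and using \eqref{ode}, we get $G\ge-\mu\ell^{-q-2}\phi^k$; at $z=0$ this holds because $G=0$. By \eqref{Hb}, $H[\phi]+\lam a\phi^k\ge0$ in $\Om$.

Apply Lemma \ref{Lcp} on an open set $U\Subset\Om$ that contains the support of $\phi$. It shows that $H[u]+\lam au^k=0$ has no positive solution $u\in C(\Om)$. Hence $\lamo\le\lam_*$. By \eqref{ball} and the oddness of $H$, \eqref{EP} has no non-zero solution of one sign for $\lam>\lam_*$.

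It remains to show that \eqref{EP} has only the zero solution for $\lam\le\lam_*$. Suppose not. Changing the sign if needed and taking the positive part, we obtain $u\in C(\overline\Om)$ with
\begin{equation}\label{sub}
u\ge0,\quad u\not\equiv0,\quad u=0\ \text{ on }\p\Om,\quad H[u]+\lam_*au^k\ge0\ \text{ in }\Om.
\end{equation}
We extend $u$ by zero to $\IR^n$ and derive a contradiction.

\medskip
{\bf Step 2: Elimination of $z$.} For $s=1-|z|\in[0,1/4]$ and $A>0$, we have $H[A(s-s^2)]\le-2^{1-q}A^k$. Comparing $u$ with this function, for large $A$, we find that $u\le C(1-|z|)\le C\varphi(z)$ for $|z|\le1$. Thus
$$V_0(x)=\sup_{|z|<1}\frac{u(x,z)}{\varphi(z)}$$
is bounded. Since $u$ is continuous, \emph{$V_0$ is lower semi-continuous}. Let $V$ be its upper semi-continuous envelope. We claim that if $V(x_0)>0$ and $(p,X)\in\Jp V(x_0)$, then
\begin{equation}\label{V}
P^+(p,X)\ge-\dl\mu V(x_0)^k,\qquad\text{and}\qquad P^-(p,X)\ge-\dl\mu V(x_0)^k\ \text{ if }x_0\notin\Sigma.
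\end{equation}

By continuity, it is enough to consider jets of test functions. Suppose that the inequality for $P^\pm$ fails. Then there are a closed ball $B$ centered at $x_0$, a positive $\psi\in C^2(B)$ and a $c>0$ such that
$$V\le\psi\ \text{ in }B,\quad V(x_0)=\psi(x_0),\quad V\le(1-c)\psi\ \text{ on }\p B,\quad P^\pm[\psi]\le-(\dl\mu+c)\psi^k\ \text{ in }B.$$
In the case of $P^-$ we may also assume that $B\cap\Sigma=\emptyset$. Set
$$\Om_B=\overline\Om\cap(B\times\IR),\qquad\varphi_\ell(z)=\varphi\Big(\frac{|z|+|\ell-1|/2}{\ell}\Big),\quad\ell\ne1.$$
We let $\ell\downarrow1$, except in the case of $P^-$ with the choice (i). There we let $\ell\uparrow1$, noting that $\max_{\Om_B}|z|<1$. If $\ell>1$, then $\varphi_\ell>0$ on $[-1,1]$, and $\varphi_\ell\ge\varphi$ for $|z|\ge1/2$. So in all cases $\varphi_\ell>0$ on $\Om_B$ for $\ell$ near $1$, $\varphi_\ell\to\varphi$, and $\limsup\max_{\Om_B}\varphi/\varphi_\ell\le1$.

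Let $\tau_\ell=\max_{\Om_B}u/(\psi\varphi_\ell)$. Since $\sup_BV_0/\psi=1$, we have $\liminf\tau_\ell\ge1$. So for $\ell$ near $1$ the maximum is attained at a point of $\Om$ with $u>0$ and $x\notin\p B$. Near this point, replace $|z|$ in $\varphi_\ell$ by $z$ if $z\ge0$ there, and by $-z$ otherwise. Then $\tau_\ell\psi\varphi_\ell$ becomes a $C^2$ function that touches $u$ from above. For this function, at the point of contact,
$$G=-\mu\ell^{-q-2}u^k,\qquad P^\pm\le-(\dl\mu+c)u^k.$$
Take $\ell$ close to $1$ and use \eqref{Hb}. In the case of $P^+$ we get $H\le G+P^+<-\lam_*u^k$. In the case of $P^-$ we get
$$H\le(1+\dl)G=-\lam_*\ell^{-q-2}u^k<-\lam_*au^k,$$
because $\ell<1$ under (i) and $\max_Ba<1$ under (ii). Both contradict \eqref{sub}. This proves \eqref{V}.

\medskip
{\bf Step 3: A comparison function.} Fix a smooth $\zeta:\IR\to[0,1]$ with $\zeta=0$ on $[-4,4]$ and $\zeta=1$ outside $[-5,5]$. For $0<\kappa<1$ set
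$$\Psi(x)=\Psi_0(t)-\kappa^{3/2}\zeta(t)|\bar x|^2,\qquad T(\bar x,t)=(\kappa\bar x,t).$$
For $\xi=(\bar\xi,1)\in\Xi$ let $\hat\xi=T^{-1}\xi$. Uniformly on $\overline B_{R+1}$, as $\kappa\to0$,
$$D\Psi\cdot\hat\xi=\Psi_0'+O(\kappa^{1/2}),\qquad\langle D^2\Psi\,\hat\xi,\hat\xi\rangle=\Psi_0''-2\kappa^{-1/2}\zeta|\bar\xi|^2+O(\kappa^{1/2}).$$
Recall that $\bar\xi\ne0$ and that $\Psi_0''<0$ on $[-5,5]$. So we may fix $\kappa$, and then $c_1>0$, such that on $\overline B_{R+1}$, for every $\xi\in\Xi$,
\begin{equation}\label{Psi}
\begin{gathered}
0<\Psi<4,\qquad|D\Psi|<1/c_1,\qquad\Psi_0'>c_1,\\
\tfrac12\Psi_0'<D\Psi\cdot\hat\xi<2\Psi_0',\qquad\langle D^2\Psi\,\hat\xi,\hat\xi\rangle<-c_1.
\end{gathered}
\end{equation}
These choices depend on neither $M$ nor $u$.

The function $V$ vanishes outside $\overline B_R$. Multiplying $u$ by a constant, we may assume that $V\le\Psi$ on $\overline B_{R+1}$, with equality at some $x_0=(\bar x_0,t_0)\in\overline B_R$. If $|t_0|\le3$, then $\Psi=\Psi_0(t)$ near $x_0$, and so $P^+[\Psi]=(\Psi_0')^q\Psi_0''$ there. By \eqref{delta}, this contradicts \eqref{V}. Hence $|t_0|>3$.

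\medskip
{\bf Step 4: Moving the contact point off $\Sigma$.} Let $B\subset B_{R+1}\cap\{|t|>3\}$ be a closed ball centered at $x_0$, and let $\s=\Psi_0'(t_0)$. For $r>0$ set
$$\chi^r(x)=\s r\,\chi(r^{-1}Tx+y_r).$$
We choose $y_r\in\IR^{n-1}$ so that
\begin{equation}\label{avoid}
\chi^r<-1\quad\text{on }B\cap\Sigma.
\end{equation}
To see that this is possible, consider the non-empty open set of those $y_r$ with $r^{-1}TB+y_r\subset\{t>3\}$. If \eqref{avoid} fails for such a $y_r$, then
$$y_r\in\{\chi\ge-1/(\s r),\ t\ge3\}-r^{-1}T(B\cap\Sigma).$$
Project this set to the variables $(x_1,x_2,t)$. By Lemma \ref{Lchi}(ii), the projection is a countable union of differences of two bounded sets, each of upper box dimension at most $7/5$. Each difference has upper box dimension at most $14/5<3$, and so is a null set in $\IR^3$. Thus almost every $y_r$ in the open set will do.

Set $\tilde\Psi=\Psi+|x-x_0|^4$, $f=V-\tilde\Psi$ and $g=\max(\chi^r,-1)$. On $B$ we have $f\le-|x-x_0|^4$ and $g\le0$. Since $V(x_0)=\tilde\Psi(x_0)$ and $V_0$ is lower semi-continuous, for each $\theta>0$ there is an open ball in $B$ on which $f\ge V_0-\tilde\Psi>-\theta$. By Lemma \ref{Lchi}(i), this ball contains a zero of $\chi^r$ for all small $r$. Therefore $\max_B(f+g)\to0$ as $r\to0$.

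It follows that the maximum points $y$ of $f+g$ tend to $x_0$, with $g(y)\to0$ and $V(y)\to\Psi(x_0)>0$. For small $r$ they are interior to $B$ and, by \eqref{avoid}, they do not lie in $\Sigma$.

\medskip
{\bf Step 5: The contradiction.} Fix a small $r$ and apply Lemma \ref{Lsum} to $f$ and $g$. For large $i$ we have $x_i\notin\Sigma$, $V(x_i)>0$ and $g(y_i)>-1$. Hence
$$(-p_i,-X_i)=(\s T\tilde p,\ \s r^{-1}T\tilde XT),$$
where $(\tilde p,\tilde X)$ lies in $\Jp\chi$ at a point where $\chi$ is finite. Also
$$(p,X):=\left(p_i+D\tilde\Psi(x_i),\ X_i+D^2\tilde\Psi(x_i)\right)\in\Jp V(x_i).$$
Let $\xi$ be given by Lemma \ref{Lchi}(iii) for $(\tilde p,\tilde X)$. Then $\langle X_i\hat\xi,\hat\xi\rangle\le0$, $p_i\cdot\hat\xi=-\s\tilde p\cdot\xi$ and $|p_i|\le\s|\tilde p|$. Since $x_i$ is as close to $x_0$ as we wish, \eqref{Psi} and \eqref{jet} give
$$\langle X\hat\xi,\hat\xi\rangle\le-c_1,\qquad|p\cdot\hat\xi|\ge\frac\s2\max(1,|\tilde p\cdot\xi|),\qquad|p|\le\frac1{c_1}+\s C_0(1+|\tilde p\cdot\xi|).$$
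Since $\s>c_1$, there is a constant $C_2$, depending only on $c_1$, $\kappa$ and $C_0$, such that
$$|\hat\xi|\le C_2,\qquad|p|\ge1/C_2,\qquad|p||\hat\xi|\le C_2|p\cdot\hat\xi|.$$
If $M\ge C_2$, then \eqref{V} and \eqref{cone} yield
$$-4^k\dl\mu\le P^-(p,X)\le-c_1C_2^{-q-2}M^2.$$
The constants $c_1$ and $C_2$ depend on neither $M$ nor $u$. We fix $M\ge C_2$ in \eqref{H} so large that Lemma \ref{Lv} holds and this inequality is false. Then no $u$ satisfies \eqref{sub}, and Theorem \ref{T2} is proved. \qed

\begin{rem}
Bhattacharya and Marazzi \cite{BM} also raise the question of a Harnack inequality for non-negative super-solutions. Even the weak Harnack inequality fails under A, B, C and D. For $n=4$, the operator $H_0=\max\{P^-,\min(0,P^+)\}$ acts on $\IR^3$ and satisfies all four conditions. By Step 3 of Lemma \ref{Lchi} and \eqref{cone}, the Lipschitz functions $u_j=t-\chi_j$ satisfy $H_0[u_j]\le0$ if $M$ is large. They are positive in $\{t>3\}$. On any ball of radius $2$ in this half-space, $\inf u_j$ stays bounded by Lemma \ref{Lchi}(i), while $u_j\to\infty$ almost everywhere by Lemma \ref{Lchi}(ii).
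\end{rem}

\begin{thebibliography}{99}

\bibitem{B} G. Barles, \emph{A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations 4 (1991), 241--262.

\bibitem{BCPR} H. Berestycki, I. Capuzzo Dolcetta, A. Porretta and L. Rossi, \emph{Maximum principle and generalized principal eigenvalue for degenerate elliptic operators}, J. Math. Pures Appl. 103 (2015), 1276--1293.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{BM} T. Bhattacharya and L. Marazzi, \emph{On the viscosity solutions to some nonlinear elliptic equations}, arXiv:1503.04879.

\bibitem{BD} I. Birindelli and F. Demengel, \emph{Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators}, Commun. Pure Appl. Anal. 6 (2007), 335--366.

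\bibitem{BGI} I. Birindelli, G. Galise and H. Ishii, \emph{A family of degenerate elliptic operators: maximum principle and its consequences}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 417--441.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, AMS Colloquium Publications 43, 1995.

\bibitem{Co} J. Coville, \emph{On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators}, J. Differential Equations 249 (2010), 2921--2953.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{J} P. Juutinen, \emph{Principal eigenvalue of a very badly degenerate operator and applications}, J. Differential Equations 236 (2007), 532--550.

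\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem{QS} A. Quaas and B. Sirakov, \emph{Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators}, Adv. Math. 218 (2008), 105--135.

\bibitem{S} J. Serrin, \emph{On the Harnack inequality for linear elliptic equations}, J. Analyse Math. 4 (1955/56), 292--308.

\end{thebibliography}

\end{document}
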